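\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Uniqueness and exact multiplicity of clines under slow migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady states of the migration-selection model
\[
\partial_t u=d\Delta u+a(x)g(u)
\]
in a bounded habitat of $\R^N$ with no-flux boundary conditions. The migration rate $d$ is small and the weight $a(x)$ changes sign transversally. In every dimension we prove that the cline is unique and globally stable for all incomplete degrees of dominance. For complete dominance, $g(u)=u^2(1-u)$, we prove the same when $\{a>0\}$ is connected and $\int a\geq0$, as conjectured by Lou and Nagylaki, and under an explicit integral condition when $\{a>0\}$ is disconnected.

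For $N\leq5$ and generic weights we then classify all the clines of the complete dominance model. They are in bijection with the solutions of $2^m$ boundary blow-up problems independent of $d$, where $m$ is the number of favorable regions, and the bijection preserves the Morse index. This gives the exact number of clines and of stable clines, and shows that the known lower bound $3^m-1$ is attained. The classification fails for $N\geq7$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s1}

This paper concerns the number and the stability of the solutions of the indefinite problem
\[
d\Delta u+a(x)g(u)=0\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega,
\leqno{(\mathscr E_d)}
\]
for small $d>0$. Here $\Omega\subset\R^N$ is a bounded smooth domain. We also allow $\Omega$ to be a flat torus, which gives the periodic problem. The weight $a(x)$ changes sign, and $g\in\mathcal C^1([0,1])$ satisfies
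\[
g(0)=g(1)=0,\quad g>0\text{ in }]0,1[,\quad g'\geq0\text{ near }0,\quad g'(1)<0.
\leqno{(g_*)}
\]
A solution with $0<u<1$ in $\Ob$ is called a \emph{cline}. The only other solutions with values in $[0,1]$ are the constants $0$ and $1$.

Clines are the polymorphic equilibria of the classical model \cite{Fl,He81,LNN,Nag}
\begin{equation}\label{par}
\partial_tu=d\Delta u+a(x)g(u)\quad\text{in }\Omega,\qquad\partial_\nu u=0\quad\text{on }\partial\Omega,
\end{equation}
for the frequency $u$ of one of two alleles. The allele is favored where $a>0$, and $d$ is the ratio of migration to selection. For a diploid population,
\[
g(u)=u(1-u)\bigl(h+(1-2h)u\bigr),
\]
where $h\in[0,1]$ is the degree of dominance. Complete dominance corresponds to $h=0$, that is, to $g(u)=u^2(1-u)$. The case $h=1$ reduces to it by exchanging the alleles.

When $g$ is concave, which in this family means $1/3\leq h\leq2/3$, there is at most one cline and it is globally stable \cite{BH,He81,LN}. Beyond concavity, research has been guided by two conjectures of Lou and Nagylaki. The first \cite[Conjecture~5.1]{LN} asks whether the monotonicity of $g(u)/u$ suffices. Sovrano \cite{So} gave numerically supported counterexamples at particular values of $d$. The second concerns complete dominance (see \cite{LNN,NNS}). For small $d$, it predicts a unique, globally stable cline if $\int_\Omega a\geq0$, and exactly two clines if $\int_\Omega a<0$.

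For complete dominance, the existence of at least one cline, respectively two, and their limiting profiles were obtained in \cite{LNS,NNS}. For $N=1$, Nakashima \cite{N16,N18} proved uniqueness for small $d$, for weights with non-degenerate zeros and under further conditions. Nakashima \cite{N20} and Nakashima and Su \cite{NS} then found weights for which uniqueness fails. Many clines can also coexist. For $N=1$ and the weight $\lambda a^+-\mu a^-$, Feltrin and Sovrano \cite{FS} found eight when $a$ has two positive humps. Boscaggin, Feltrin and Sovrano \cite{BFS} found at least $3^m-1$ when it has $m$, for $\lambda$ large and $\mu$ large depending on $\lambda$. For non-concave $g$ and general habitats of dimension $N\geq2$, we know of no uniqueness theorem and of no upper bound on the number of clines. Our aim is to provide both.

We assume throughout that the weight crosses zero transversally:
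\begin{itemize}
\item[$(a_*)$] \emph{$a$ is Lipschitz continuous on $\Ob$ and changes sign, and there are $c_0>0$ and a smooth vector field $X$ on $\Ob$, tangent to $\partial\Omega$, such that $X\cdot\nabla a\geq c_0$ a.e.\ in a neighborhood of $\{a=0\}$.}
\end{itemize}
A sign-changing $\mathcal C^1$ weight satisfies $(a_*)$ whenever $0$ is a regular value of $a$ and of $a|_{\partial\Omega}$, which is an open and dense condition. The zero set may meet $\partial\Omega$. Moreover, $(a_*)$ passes from $a$ to $\lambda a^+-\mu a^-$ for all $\lambda,\mu>0$.

The set $\{x\in\Ob:a(x)>0\}$ has finitely many components $\Omega_1^+,\dots,\Omega_m^+$, which we call \emph{patches}. We denote by $\widehat\Omega_i$ the union of $\Omega_i^+$ and of the components of $\{a<0\}$ adjacent to it. The \emph{Morse index} of a cline $u$ is the number of positive eigenvalues of $d\Delta+ag'(u)$. The cline is \emph{hyperbolic} if $0$ is not an eigenvalue, and \emph{linearly stable} if all the eigenvalues are negative.

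Our first result holds in every dimension.

\begin{theorem}\label{th1}
Let $N\geq1$, let $a$ satisfy $(a_*)$ and let $g$ satisfy $(g_*)$. Assume one of the following:
\begin{itemize}
\item[(i)] $g'(0)>0$;
\item[(ii)] $\int_{\widehat\Omega_i}a>0$ for $i=1,\dots,m$;
\item[(iii)] $g(u)=u^2(1-u)$ and $\int_{\widehat\Omega_i}a\geq0$ for $i=1,\dots,m$.
\end{itemize}
Then there exists $d^*>0$ such that, for every $d\in\,]0,d^*[$, problem $(\mathscr E_d)$ has exactly one cline. This cline is linearly stable. It is the uniform limit, as $t\to+\infty$, of every solution of \eqref{par} whose initial datum is continuous, takes values in $[0,1]$, and is not identically $0$ or $1$.
\end{theorem}

Case (i) covers every $h\in\,]0,1[$. It shows that the conclusion of the first conjecture holds for slow migration, even without the monotonicity of $g(u)/u$. For $m=1$, the condition in (iii) is just $\int_\Omega a\geq0$. Hence, under $(a_*)$, the uniqueness part of the second conjecture is true for slow migration in every dimension, as soon as the favorable region is connected. For $N=1$, case (iii) overlaps with \cite{N16,N18}.

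We next describe all the clines for complete dominance, with no integral condition. Let $M=\{1,\dots,m\}$. The \emph{type} of a cline $u$ is the set of those $i\in M$ for which the mean of $u$ over $\Omega_i^+$ exceeds $1/2$. For $S\subseteq M$ we put
\[
\Omega_S=\bigcup_{i\in S}\Omega_i^+,\qquad D_S=\Ob\setminus\overline{\Omega_S},
\]
and we consider the \emph{limit problem}
\[
\begin{cases}
\Delta v+a(x)v^2=0,\quad v>0&\text{in }D_S,\\
\partial_\nu v=0&\text{on }\partial\Omega\cap D_S,\\
v(x)\to+\infty&\text{as }\operatorname{dist}(x,\Omega_S)\to0.
\end{cases}
\leqno{(\mathscr L_S)}
\]
The last condition is void if $S=\emptyset$. A solution $v$ is \emph{non-degenerate} if the equation $\Delta\phi+2av\phi=0$ in $D_S$, with the Neumann condition, has no bounded solution $\phi\not\equiv0$. Its \emph{Morse index} is the largest dimension of a space of Lipschitz functions, compactly supported in $D_S$, on which
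\[
Q_v(\phi)=\int_{D_S}\bigl(|\nabla\phi|^2-2av\phi^2\bigr)
\]
is negative definite. We call the weight $a$ \emph{non-degenerate} if all the solutions of all the problems $(\mathscr L_S)$ are non-degenerate.

\begin{theorem}\label{th2}
Let $N\leq5$, let $a$ satisfy $(a_*)$ and let $g(u)=u^2(1-u)$. If $a$ is non-degenerate, then each problem $(\mathscr L_S)$ has a finite number $n_S$ of solutions, with $n_M=1$. For every small $d$, problem $(\mathscr E_d)$ has exactly $\sum_{S\subseteq M}n_S$ clines, and all of them are hyperbolic.

More precisely, the following holds whether or not $a$ is non-degenerate.
\begin{itemize}
\item[(i)] Let $u_n$ be clines for $d=d_n\to0$. Along a subsequence they have the same type $S$, they tend to $1$ locally uniformly in $\Omega_S$, and $u_n/d_n$ tends to a solution of $(\mathscr L_S)$ locally uniformly in $D_S$.
\item[(ii)] Let $v$ be a non-degenerate solution of $(\mathscr L_S)$. For small $d$ there are clines $u_d$ of type $S$ with $u_d/d\to v$ locally uniformly in $D_S$. They are hyperbolic and have the same Morse index as $v$. Any sequence of clines of type $S$ with $d_n\to0$ and $u_n/d_n\to v$ eventually coincides with $u_{d_n}$.
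\end{itemize}
\end{theorem}

The range $N\leq5$ contains all habitats of biological interest. Some restriction is needed, since (i) fails for every weight of negative mean when $N\geq7$ (Section~\ref{s61}). The next theorem shows that non-degeneracy is generic, and that a stable cline is determined by its type.

\begin{theorem}\label{th3}
Let $N\leq5$, let $a$ satisfy $(a_*)$ and let $g(u)=u^2(1-u)$.
\begin{itemize}
\item[(i)] The weight $ae^b$ satisfies $(a_*)$ and is non-degenerate for all $b$ in a residual subset of the Banach space $\mathcal B=\{b\in\mathcal C^1(\Ob):b=0\text{ on }\{a\leq0\}\}$.
\item[(ii)] Let $a$ be non-degenerate and $d$ be small. There is exactly one linearly stable cline of type $S$ if $S\neq\emptyset$ and $(\mathscr L_S)$ is solvable, and there is none otherwise.
\end{itemize}
\end{theorem}

Finally, we apply the classification to the two-parameter problem of \cite{BFS,FS}, without drift:
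\begin{equation}\label{two}
\Delta u+(\lambda a^+-\mu a^-)u^2(1-u)=0\quad\text{in }\Omega,\qquad\partial_\nu u=0\quad\text{on }\partial\Omega.
\end{equation}
The count now involves the problems
\[
\Delta v+av^2=0,\quad v>0\quad\text{in }\Omega_i^+,\qquad v=0\quad\text{on }\overline{\Omega_i^+}\cap\{a=0\},
\leqno{(\mathscr D_i)}
\]
with the Neumann condition on $\Omega_i^+\cap\partial\Omega$.

\begin{theorem}\label{th4}
Let $N\leq5$ and let $a$ satisfy $(a_*)$. Assume that each $(\mathscr D_i)$ has exactly $k_i$ solutions, and that the linearization at each of them has trivial kernel. Then for every large $\kappa$ there exists $\lambda^*(\kappa)$ such that, for $\lambda>\lambda^*(\kappa)$ and $\mu=\kappa\lambda$, problem \eqref{two} has exactly $\prod_{i=1}^m(k_i+2)-1$ clines. Exactly $2^m-1$ of them are linearly stable.
\end{theorem}

For $N=1$ and log-concave humps, such as those of $\sin x$, this number is $3^m-1$ (Corollary~\ref{cor}).

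The proofs rest on one fact. A cline that is close to $1$ in a patch has, along the boundary of that patch, a unique and strictly stable transition layer of width $d^{1/3}$. We obtain this by the sliding method, in the spirit of \cite{BHM}; for one-dimensional clines see \cite{FP,N16}. The patches where the cline is small are then handled by a compact fixed point problem that has a limit as $d\to0$. Dividing the equation by a function of $u$, as we do in Section~\ref{s3}, is a classical device \cite{BPT}. A priori bounds for pure powers with indefinite weights go back to \cite{BCN,CL,DL}. Indefinite boundary blow-up problems were studied in \cite{GM}, and the uniqueness of the stable solution of superlinear indefinite problems in \cite{GL}. A count like that of Theorem~\ref{th4}, for the purely superlinear equation in dimension one, is in \cite{FT}.

Section~\ref{s2} contains the analysis of the layer and the basic estimates. Theorem~\ref{th1} is proved in Section~\ref{s3}, Theorems~\ref{th2} and~\ref{th3} in Section~\ref{s4}, and Theorem~\ref{th4} in Section~\ref{s5}. Section~\ref{s6} discusses high dimensions, the two-cline conjecture and some open questions.

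\section{Blow-up setting and technical lemmas}\label{s2}

In this section $N$ is arbitrary, $a$ satisfies $(a_*)$ and $g$ satisfies $(g_*)$. We fix $\theta_0\in\,]0,1/2[$ such that $g'\geq0$ on $[0,\theta_0]$ and $g'<0$ on $[1-\theta_0,1]$. We write
\[
\eps=d^{1/3},\qquad K_S=\bigcup_{i\notin S}\overline{\Omega_i^+}.
\]

\subsection{Conventions and local coordinates}

From now on, open sets and boundaries are relative to $\Ob$. An equation posed on a subset of $\Ob$ includes the Neumann condition on the part of $\partial\Omega$ contained in that subset. Solutions belong to $W^{2,q}_{\rm loc}$ for every $q<\infty$, and differential inequalities are meant in the weak sense. The letters $c,C$ denote positive constants that may change from line to line.

Near a point $x_0\in\partial\Omega$ we use normal coordinates and extend all functions evenly. The Laplacian becomes a divergence form operator with Lipschitz coefficients in a full ball, with Euclidean principal part at $x_0$. Therefore the usual interior estimates \cite{GT,HL} hold up to $\partial\Omega$. To \emph{blow up} $u_n$ at $x_n\to x_0$ with scale $\ell_n\to0$ means to consider $y\mapsto u_n(x_n+\ell_ny)$ in such a chart, or in Euclidean coordinates if $x_0\in\Omega$. In both cases the limit operator is the Laplacian on the whole of $\R^N$.

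Let $a(x_0)=0$ and let $e$ be the constant vector $X(x_0)$. Since $X$ is tangent to $\partial\Omega$, we have $\partial_ea\geq c$ a.e.\ near $x_0$, also after reflection. Hence $a$ increases at a linear rate along all directions of an open cone around $e$. Near $x_0$ the zero set is a Lipschitz graph, which separates one patch from one component of $\{a<0\}$. It follows that the zero set is negligible and that the patches have disjoint closures. The same is true of the closures of the components of each $D_S$.

We fix a small $\delta>0$ and denote by $O_i$ the component of $\{a>-\delta\}$ containing $\Omega_i^+$. The sets $O_i$ cover $\{a>-\delta\}$ and have disjoint closures, and $a=-\delta$ on $\partial O_i\neq\emptyset$. We may also assume that $X\cdot\nabla a\geq c_0$ a.e.\ in $\{|a|<\delta\}$.

\subsection{The transition layer}

\begin{lemma}\label{cone}
Let $z\geq0$ be continuous and superharmonic in $\R^N$. If $z\geq\theta>0$ on an open cone, then $\inf z>0$.
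\end{lemma}

\begin{proof}
The value $z(y)$ is at least the mean of $z$ over $B_R(y)$. As $R\to\infty$, the cone fills a positive fraction of this ball, and the limiting fraction does not depend on $y$.
\end{proof}

Let $A:\R^N\to\R$ be globally Lipschitz, with $\partial_eA\geq c>0$ a.e. A \emph{layer} is a solution $0<U<1$ of
\[
\Delta U+A(y)g(U)=0\quad\text{in }\R^N
\]
such that $U\to1$ uniformly as $A\to+\infty$ and $U\to0$ uniformly as $A\to-\infty$.

\begin{lemma}\label{layer}
There is at most one layer. If $U$ is a layer and $\sigma\geq0$, then the only bounded solution of $\Delta\Phi+Ag'(U)\Phi=\sigma\Phi$ in $\R^N$ is $\Phi\equiv0$.
\end{lemma}

\begin{proof}
Let $U,\tilde U$ be layers. Choose $R$ so that both are at most $\theta_0$ on $\{A\leq-R\}$ and at least $1-\theta_0$ on $\{A\geq R\}$. Put $\Sigma=\{|A|\leq R\}$ and $\Sigma'=\{|A|\leq R+1\}$. On every strip $\{|A|\leq R'\}$ a layer has bounded gradient. It also stays away from $0$ and $1$ there, by the Harnack inequality for $U$ and for $1-U$. We use two facts about a continuous function $w$ that is bounded above.

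(A) \emph{If $w\leq0$ on $\Sigma$ and $w$ is subharmonic in $\{w>0\}$, then $w\leq0$.} Indeed, $w^+\one_{\{A<0\}}$ is bounded and subharmonic in $\R^N$, and it vanishes on a cone. Lemma~\ref{cone}, applied to its supremum minus itself, shows that it is zero. The same holds for $w^+\one_{\{A>0\}}$.

(B) \emph{If $w\leq0$ and $\Delta w\geq\gamma+Cw$ in $\Sigma'$ for some $\gamma>0$, then $\sup_\Sigma w<0$.} To see this, take a ball of fixed small radius centered at any point of $\Sigma$. Compare $w$ with the solution of $\Delta\zeta=\gamma+C\zeta$ that vanishes on the boundary of this ball.

\smallskip
\noindent\emph{Step 1. Sliding.} For $\tau\geq0$, let a superscript $\tau$ denote translation, $A^\tau=A(\cdot+\tau e)$, and put $w_\tau=U-\tilde U^\tau$. Then
\[
\Delta w_\tau=(A^\tau-A)g(\tilde U^\tau)-A\bigl(g(U)-g(\tilde U^\tau)\bigr).
\]
Consider a point outside $\Sigma$ where $w_\tau>0$. If $A<-R$, both $U$ and $\tilde U^\tau$ lie in $[0,\theta_0]$. If $A>R$, both lie in $[1-\theta_0,1]$. In either case $\Delta w_\tau\geq0$. By (A), the inequality $w_\tau\leq0$ on $\Sigma$ thus extends to $\R^N$.

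This inequality holds for large $\tau$, because $\sup_\Sigma U<1$. Let $\tau_*\geq0$ be the least number such that $w_\tau\leq0$ for all $\tau\geq\tau_*$. If $\tau_*>0$, then (B) applies to $w_{\tau_*}$ and gives $\sup_\Sigma w_{\tau_*}<0$. By the gradient bound, $w_\tau\leq0$ on $\Sigma$ for all $\tau$ close to $\tau_*$, a contradiction. Hence $\tau_*=0$ and $U\leq\tilde U$. By symmetry $U=\tilde U$. We have also proved that $\partial_eU\geq0$.

\smallskip
\noindent\emph{Step 2. The linear equation.} Let $L=\Delta+Ag'(U)$ and $Z=\partial_eU+\beta$, with $\beta>0$. Then
\[
LZ=-(\partial_eA)g(U)+\beta Ag'(U).
\]
Outside $\Sigma$ we have $Ag'(U)\leq0$. So, for $\beta$ small, $LZ\leq0$ in $\R^N$ and $LZ\leq-\gamma<0$ in $\Sigma'$. Let $t=\sup_\Sigma\Phi^+/Z$ and $w=\Phi-tZ$. Since $\Phi\geq w$,
\[
\Delta w\geq\bigl(\sigma-Ag'(U)\bigr)w-tLZ.
\]
By (A), $w\leq0$. If $t>0$, then (B) gives $\sup_\Sigma w<0$. This contradicts the definition of $t$, because $Z$ is bounded on $\Sigma$. Hence $t=0$ and $\Phi\leq0$. The same argument applies to $-\Phi$.
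\end{proof}

\subsection{Some estimates for slow migration}

We begin with the unfavorable region.

\begin{lemma}\label{neg}
For every $\theta\in\,]0,1[$ there exists $R>0$ such that, for every $d>0$, any solution $0<u<1$ of $d\Delta u+ag(u)=0$ in $\{a<0\}$ satisfies $u<\theta$ on $\{a\leq-R\eps\}$. If $g(u)=u^2(1-u)$, then $v=u/d$ satisfies
\begin{equation}\label{KO}
v\leq C|a|^{-3}\quad\text{in }\{a<0\},
\end{equation}
with $C$ depending only on $\Omega$ and $a$. Estimate \eqref{KO} also holds for every positive solution of $\Delta v=a^-v^2$ in $\{a<0\}$.
\end{lemma}

\begin{proof}
Suppose that $u_n(x_n)\geq\theta$ and $a(x_n)/\eps_n\to-\infty$. Blow up at $x_n$ with scale
\begin{equation}\label{scale}
\ell_n=\bigl(d_n/|a(x_n)|\bigr)^{1/2}.
\end{equation}
Since $\ell_n/|a(x_n)|=(\eps_n/|a(x_n)|)^{3/2}\to0$, the limit solves $\Delta W=g(W)$, with $W(0)\geq\theta$. The translates of $W$ along a maximizing sequence converge to a subharmonic solution attaining its maximum. This solution is a positive constant, hence equals $1$. So $W$ is arbitrarily close to $1$ on arbitrarily large balls.

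On such a ball, for large $n$, the blow-up of $1-u_n$ is a positive supersolution for the rescaled Laplacian plus $|g'(1)|/2$. This is impossible if the first Dirichlet eigenvalue of the ball is less than $|g'(1)|/2$.

For \eqref{KO} we use the Keller--Osserman estimate: if $v>0$ and $\Delta v\geq\alpha v^2$ in a small ball of radius $r$, then $v\leq C/(\alpha r^2)$ at its center. Take $R$ corresponding to $\theta=1/2$. Then $\Delta v\geq|a|v^2/2$ on $\{a\leq-R\eps\}$, and the choice $r=c|a(x)|$ gives \eqref{KO} on $\{a\leq-2R\eps\}$. Elsewhere $v<\eps^{-3}\leq(2R)^3|a|^{-3}$. The last assertion follows from the same estimate.
\end{proof}

In each patch there is a dichotomy.

\begin{lemma}\label{dich}
Let $d_n\to0$ and let $0<u_n<1$ solve $d_n\Delta u_n+ag(u_n)=0$ in $\Omega_i^+$. Then $(u_n)$ is bounded in $H^1_{\rm loc}(\Omega_i^+)$, and a subsequence converges in $L^1(\Omega_i^+)$ to $0$ or to $1$. If $g'(0)>0$, the limit is $1$.

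Whenever $u_n\to1$ in $L^1(\Omega_i^+)$, for every $\theta\in\,]0,1[$ there exists $R$ such that, for large $n$,
\begin{equation}\label{on}
u_n>\theta\quad\text{on }\Omega_i^+\cap\{a\geq R\eps_n\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $1-u_n$ is bounded, positive and subharmonic, so the Caccioppoli inequality gives the $H^1_{\rm loc}$ bound. For a cut-off function $\eta$ supported in the patch we then have $\int ag(u_n)\eta^2=O(d_n)$. Any limit of $u_n$ is therefore an $H^1_{\rm loc}$ function with values in $\{0,1\}$, hence a constant. Testing the equation with $\eta^2/u_n$ gives
\[
\int a\eta^2\,\frac{g(u_n)}{u_n}\leq d_n\int|\nabla\eta|^2.
\]
This excludes the limit $0$ if $g'(0)>0$.

Let $u_n\to1$ in $L^1$. The convergence is locally uniform, by the local maximum principle for $1-u_n$. Suppose that \eqref{on} fails for every $R$. Let $x_n$ maximize $a$ on $\overline{\Omega_i^+}\cap\{u_n\leq\theta\}$. Along a subsequence, $a(x_n)/\eps_n\to+\infty$ and $x_n\to x_0\in\partial\Omega_i^+$. Blow up with the scale \eqref{scale}. The limit solves $\Delta W+g(W)=0$, with $W(0)\leq\theta$. By the choice of $x_n$, we have $W\geq\theta$ on a cone around $e$. Lemma~\ref{cone} gives $0<\inf W\leq\theta$. Translating along a minimizing sequence, we find a solution with a minimum point at which $g(W)>0$, a contradiction.
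\end{proof}

Thus clines $u_n$ of a fixed type $S$ converge to $\one_{\Omega_S}$ in $L^1(\Omega)$ as $d_n\to0$. The next lemma is the source of all our uniqueness statements.

\begin{lemma}\label{key}
Let $S\neq\emptyset$ and $d_n\to0$. Let $u_n,\tilde u_n$ take values in $]0,1[$ and solve $d_n\Delta u+ag(u)=0$ in $\Ob\setminus K_S$. Assume that both sequences tend to $1$ in $L^1(\Omega_S)$, and to $0$ uniformly in $O_i$ for $i\notin S$. Put
\[
q_n=\int_0^1g'\bigl(su_n+(1-s)\tilde u_n\bigr)\,\mathrm ds.
\]
Let $\sigma_n\geq0$ be constants, and let $\phi_n\in\mathcal C(\Ob)$, $\phi_n\not\equiv0$, solve
\[
d_n\Delta\phi_n+aq_n\phi_n=\sigma_n\phi_n\quad\text{in }\Ob\setminus K_S.
\]
Then, for large $n$, the maximum of $|\phi_n|$ is attained on $K_S$. In particular, no such sequence $(\phi_n)$ exists if $S=M$.
\end{lemma}

\begin{proof}
Normalize $\|\phi_n\|_\infty=1$. By Lemmas~\ref{neg} and~\ref{dich} there is $R$ such that, for large $n$, we have $aq_n\leq0$ outside $K_S\cup\Sigma_n$, where
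\[
\Sigma_n=\{|a|\leq R\eps_n\}\cap\bigcup_{i\in S}O_i.
\]
By the maximum principle, $|\phi_n|$ attains its maximum on $K_S\cup\Sigma_n$.

Suppose that, along a subsequence, it is attained at $x_n\in\Sigma_n$. Then $\sigma_n\leq a(x_n)q_n(x_n)\leq C\eps_n$, since otherwise $|\phi_n|$ would be strictly subharmonic near $x_n$. Blow up at $x_n$ with scale $\eps_n$. Along a further subsequence, $\sigma_n/\eps_n\to\sigma\geq0$, and $a(x_n+\eps_ny)/\eps_n$ converges to a Lipschitz function $A$ with $\partial_eA\geq c$. By Lemmas~\ref{neg} and~\ref{dich}, the blow-ups of $u_n$ and $\tilde u_n$ converge to layers for $A$. By Lemma~\ref{layer}, these are the same layer $U$. The blow-up of $\phi_n$ therefore converges to a bounded solution of $\Delta\Phi+Ag'(U)\Phi=\sigma\Phi$ with $|\Phi(0)|=1$. This contradicts Lemma~\ref{layer}.
\end{proof}

\subsection{Lower and upper solutions}\label{s24}

Let $S\neq\emptyset$. Let $\mathcal F_S$ be the set of non-negative functions $f\in L^\infty(\Omega)$ that vanish outside $K_S$. For $f\in\mathcal F_S$ we consider the auxiliary equation
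\begin{equation}\label{aux}
d\Delta u+a\one_{\Ob\setminus K_S}\,g(u)+d^2f(1-u)=0\quad\text{in }\Ob.
\end{equation}
For $S=M$ this is $(\mathscr E_d)$.

For $i\in S$, fix a ball $B_i$ whose closure lies in $\Omega_i^+\cap\Omega$. Let $\hat g$ be continuous, with $0<\hat g\leq g$ in $]0,1/2[$ and $\hat g=0$ elsewhere, and let $\hat G$ be its primitive vanishing at $0$. Minimize $\int_{B_i}(\frac d2|\nabla z|^2-a\hat G(z))$ over $H^1_0(B_i)$. A minimizer takes values in $[0,1/2]$. It tends to $1/2$ in $L^1(B_i)$ as $d\to0$, because the minimum tends to $-\hat G(1/2)\int_{B_i}a$. Let $z_d$ be the sum of these minimizers, extended by zero. It is a lower solution of both \eqref{aux} and $(\mathscr E_d)$.

The linearization of \eqref{aux} at $u=1$ has the positive potential $g'(1)a$ in $\{a<0\}$. Its principal eigenvalue is thus positive for small $d$, uniformly in $f$. If $\varphi>0$ is the principal eigenfunction, then $1-t\varphi$ is an upper solution for all small $t>0$.

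Consequently, for small $d$, equation \eqref{aux} has a solution with $z_d\leq u<1$, and $u>0$ by the strong maximum principle. By Lemma~\ref{dich}, any such solutions tend to $1$ in $L^1(\Omega_S)$ as $d\to0$.

\section{Uniqueness and global stability}\label{s3}

\begin{proof}[Proof of Theorem~\ref{th1}]
\emph{Step 1. For small $d$ there is exactly one cline of type $M$, and it is linearly stable.} This step uses only $(a_*)$ and $(g_*)$. Existence was shown in Section~\ref{s24}. If there were two such clines for $d_n\to0$, their difference would contradict Lemma~\ref{key} with $\sigma_n=0$. If the principal eigenvalue were non-negative along a sequence, the eigenfunction would contradict Lemma~\ref{key} with $\tilde u_n=u_n$.

\smallskip
\noindent\emph{Step 2. For small $d$ every cline has type $M$.} In case (i) this follows from Lemma~\ref{dich}. In the other cases, suppose that $u_n$ are clines of type $S\neq M$, with $d_n\to0$. We may assume that $u_n\to\one_{\Omega_S}$ a.e.

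Let $D$ be a component of $D_S$ containing a patch. Since $D$ is connected, every component of $\{a<0\}$ in $D$ is adjacent to a patch in $D$. Hence
\begin{equation}\label{sum}
\int_Da\geq\sum_{\Omega_i^+\subset D}\int_{\widehat\Omega_i}a\geq0,
\end{equation}
and the last inequality is strict in case (ii).

Choose a smooth function $\eta\geq0$ that equals $1$ in a connected neighborhood $D'$ of $\overline D$ and vanishes near the closures of the other components of $D_S$. Then $\nabla\eta$ has compact support in $\Omega_S$. Let $\tilde g(u)=g(\min\{u,\theta_0\})$ in case (ii), and $\tilde g(u)=u^2$ in case (iii). Testing the equation with $\eta/\tilde g(u_n)$ gives
\[
d_n\int\eta\,\frac{\tilde g'(u_n)}{\tilde g(u_n)^2}|\nabla u_n|^2+\int a\eta\,\frac{g(u_n)}{\tilde g(u_n)}=d_n\int\frac{\nabla u_n\cdot\nabla\eta}{\tilde g(u_n)}.
\]
The right-hand side is $O(d_n)$ by Lemma~\ref{dich}. The second integral tends to $\int_Da$, and the first term is non-negative. In case (ii) this contradicts \eqref{sum}.

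In case (iii), put $w_n=d_n/u_n$. The first term equals $8\int\eta|\nabla\sqrt{w_n}|^2$, and it must tend to $0$. If $S\neq\emptyset$, then $w_n\to0$ locally uniformly in the non-empty open set $D'\cap\Omega_S$. By the Poincar\'e inequality, $\sqrt{w_n}\to0$ in $L^2_{\rm loc}(D')$. This contradicts \eqref{KO}, which says that $w_n\geq c|a|^3$ where $a<0$.

It remains to treat $S=\emptyset$, and here we use only that $\int_\Omega a\geq0$. We have
\[
\Delta w_n=2\frac{|\nabla w_n|^2}{w_n}+a(1-u_n).
\]
Integration gives $2\int|\nabla w_n|^2/w_n\leq C\|u_n\|_1\to0$. Multiplying by $a$ and integrating, we get $\int\nabla w_n\cdot\nabla a\to-\int a^2<0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
c\leq\|\nabla w_n\|_1^2\leq C\|u_n\|_1\|w_n\|_1.
\end{equation}
The function $y_n=\min\{u_n/d_n,1\}$ satisfies $\Delta y_n\leq\|a\|_\infty y_n$. Let $m_n=\min y_n$. The weak Harnack inequality gives $\|y_n\|_q\leq Cm_n$ for some $q>1$. Therefore
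\[
\|w_n\|_1\leq\frac C{m_n},\qquad\|u_n\|_1\leq d_n\|y_n\|_1+|\{y_n=1\}|\leq C(d_nm_n+m_n^q).
\]
By \eqref{cs}, we first get $m_n\leq C\|u_n\|_1\to0$. We then get $c\leq C(d_n+m_n^{q-1})\to0$, a contradiction.

\smallskip
\noindent\emph{Step 3. Global attractivity.} Fix a small $d$, and let $u(t)$ be a solution of \eqref{par} as in the statement. Then $0<u(t)<1$ for $t>0$. Equation \eqref{par} is a gradient flow with precompact orbits. The $\omega$-limit set is thus a connected set of equilibria, so it is a single point: $0$, $1$ or the cline.

The upper solutions $1-t\varphi$ of Section~\ref{s24} exclude the limit $1$. In case (i), small multiples of the principal eigenfunction at $u=0$ are lower solutions, and they exclude the limit $0$. In cases (ii) and (iii), inequality \eqref{sum} with $D=\Ob$ gives $\int_\Omega a\geq0$. Suppose that $u(t)\to0$ uniformly, and let $H'=1/g$. For large $t$,
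\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega H(u)=d\int_\Omega\frac{g'(u)}{g(u)^2}|\nabla u|^2+\int_\Omega a\geq0.
\]
This is impossible, since $H(s)\to-\infty$ as $s\to0^+$.
\end{proof}

\section{Exact multiplicity of clines}\label{s4}

From now on $g(u)=u^2(1-u)$. When $S$ is fixed, we write $D=D_S$, $K=K_S$ and $\Gamma=\partial D$.

\subsection{The limit problems}\label{s41}

\begin{lemma}\label{low}
Let $v_n>0$ satisfy $\Delta v_n\leq a^-v_n^2$ in $O_i$, and let $v_n\to+\infty$ locally uniformly in $\Omega_i^+$. Then $\liminf_nv_n\geq c|a|^{-3}$ at all points of $\{a<0\}$ in a neighborhood of $\partial\Omega_i^+$. The same bound holds for every positive solution of $\Delta v=a^-v^2$ in $O_i\cap\{a<0\}$ that blows up on $\partial\Omega_i^+$. The constant and the neighborhood depend only on $\Omega$ and $a$.
\end{lemma}

\begin{proof}
Let $x$ be such a point and let $s=|a(x)|$. In a chart, the ball $B_{Cs}(x)$ contains a closed ball of radius $cs$ that lies in $\Omega_i^+$. The function $y=\min\{v_n,s^{-3}\}$ satisfies $\Delta y\leq C's^{-2}y$ in $B_{4Cs}(x)$. For large $n$ it equals $s^{-3}$ on the smaller ball. The weak Harnack inequality gives $y(x)\geq cs^{-3}$. For the second assertion, set $v=+\infty$ on $\overline{\Omega_i^+}$ and argue in the same way.
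\end{proof}

For $S\neq\emptyset$ and $f\in\mathcal F_S$, consider the problem
\begin{equation}\label{Vf}
\Delta v-a^-v^2+f=0,\quad v>0\quad\text{in }D,\qquad v\to+\infty\quad\text{on }\Gamma.
\end{equation}

\begin{lemma}\label{V}
Problem \eqref{Vf} has exactly one solution $V[f]$, and the following holds.
\begin{itemize}
\item[(a)] $c|a|^{-3}\leq V[f]\leq C|a|^{-3}$ near $\Gamma$, uniformly in $f$.
\item[(b)] $\|V[f]-V[\tilde f]\|_{L^\infty(D)}\leq C\|f-\tilde f\|_\infty$.
\item[(c)] Let $f_n\to f$ weakly$^*$ in $L^\infty$. Then $V[f_n]\to V[f]$ locally uniformly in $D$. Moreover, let $d_n\to0$, let $0<u_n<1$ solve \eqref{aux} with data $d_n,f_n$, and let $u_n\to1$ in $L^1(\Omega_S)$. Then $u_n/d_n\to V[f]$ locally uniformly in $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be a solution of \eqref{Vf}, or let $v=u/d$ with $0<u<1$ a solution of \eqref{aux}. For $i\notin S$ we have $-\Delta v\leq\|f\|_\infty$ in $O_i$. So \eqref{KO} and the maximum principle give
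\begin{equation}\label{bd}
v\leq C(1+\|f\|_\infty)\quad\text{in }O_i,\quad i\notin S.
\end{equation}
By \eqref{KO}, \eqref{bd} and Lemma~\ref{low}, a sequence $u_n/d_n$ as in (c) converges, up to a subsequence, to a solution of \eqref{Vf}. The limit is positive by the strong maximum principle. Together with Section~\ref{s24}, this proves existence. By \eqref{KO} and Lemma~\ref{low}, every solution of \eqref{Vf} satisfies (a). Statement (c) thus follows once uniqueness is known.

Let $v,\tilde v$ solve \eqref{Vf} with data $f,\tilde f$. We claim that
\begin{equation}\label{ratio}
v/\tilde v\to1\quad\text{on }\Gamma.
\end{equation}
Let $\tau$ be the upper limit of $v/\tilde v$ on $\Gamma$. It is finite by (a). Take points $x_k$ realizing it, and let $s_k=|a(x_k)|$. On a small ball, the functions $s_k^3v(x_k+s_ky)$ and $s_k^3\tilde v(x_k+s_ky)$ converge along a subsequence to positive solutions $W,\tilde W$ of $\Delta W=pW^2$, where $p$ is Lipschitz and $p(0)=1$. We have $W\leq\tau\tilde W$, with equality at $0$. Hence
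\[
0\geq\Delta(W-\tau\tilde W)(0)=(\tau^2-\tau)\tilde W(0)^2,
\]
so $\tau\leq1$. By symmetry, \eqref{ratio} follows.

Next we prove a linear estimate. Let $q\geq a^-v$ be locally bounded in $D$. Then
\begin{equation}\label{PL}
\Delta\phi-q\phi=-h\ \text{ in }D,\quad\phi/v\to0\ \text{ on }\Gamma\quad\Longrightarrow\quad\|\phi\|_\infty\leq C\|h\|_\infty.
\end{equation}
Fix a closed ball $B\subset\Omega_S\cap\Omega$. Let $\zeta\geq0$ solve $-\Delta\zeta=1$ in $\Ob\setminus B$, with $\zeta=0$ on $\partial B$. Since $\Delta v-qv\leq0$, the functions $\pm\phi-\|h\|_\infty\zeta-tv$ are subsolutions for $\Delta-q$, for every $t>0$. They are negative near $\Gamma$, hence non-positive in $D$. Letting $t\to0$ gives \eqref{PL}.

Now apply \eqref{PL} to $\phi=v-\tilde v$, with $q=a^-(v+\tilde v)$. This gives uniqueness and (b).
\end{proof}

Let $v=V[f]$ and let $h$ be bounded. The equation $\Delta\phi-2a^-v\phi=-h$ has a bounded solution in $D$: solve Dirichlet problems on an exhaustion of $D$ and use the barrier $\|h\|_\infty\zeta$. This solution is unique by \eqref{PL}, and we denote it by $V'[f]h$. By \eqref{PL} and (b), in sup norms,
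\[
\|V[\tilde f]-V[f]-V'[f](\tilde f-f)\|\leq C\|\tilde f-f\|^2,\qquad\|V'[\tilde f]-V'[f]\|\leq C\|\tilde f-f\|.
\]
For $S=\emptyset$, we let $V[f]$ be the unique solution of $\Delta v-a^-|v|v+f=0$ in $\Ob$, obtained by convex minimization. It is positive if $f\not\equiv0$, and it is then a $\mathcal C^1$ function of $f$ by the implicit function theorem.

Problem $(\mathscr L_M)$ has the unique solution $V[0]$. It is non-degenerate by \eqref{PL}, and it has Morse index $0$. For $S\neq M$ we define
\[
T:\mathcal C(K)\to\mathcal C(K),\qquad T(\psi)=V[a\one_K\psi^2]\big|_K.
\]
This map is continuous and compact. It is of class $\mathcal C^1$, except possibly at $\psi=0$ when $S=\emptyset$, and
\[
T'(\psi)\chi=V'[a\one_K\psi^2](2a\one_K\psi\chi)\big|_K.
\]
The solutions of $(\mathscr L_S)$ correspond to the non-zero fixed points of $T$. Such a solution is non-degenerate if and only if $I-T'(\psi)$ is invertible.

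We also need to cut off near $\Gamma$. For small $s>0$, let $\eta_s=\min\{1,(|a|/s-1)^+\}$ in $D\cap O_i$, for $i\in S$, and let $\eta_s=1$ elsewhere in $D$.

\begin{lemma}\label{cut}
Let $S\neq\emptyset$ and $v=V[f]$. If $\phi\geq0$ is bounded and $\Delta\phi\geq a^-v\phi$ near $\Gamma$, then $\int_D\phi^2|\nabla\eta_s|^2\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
For $t>0$, the function $\phi_t=(\phi-tv)^+$ vanishes close to $\Gamma$. It satisfies $\Delta\phi_t\geq a^-v\phi_t$ in a neighborhood of $\Gamma$ independent of $t$. Let $\chi$ be a cut-off function supported in this neighborhood and equal to $1$ near $\Gamma$. Testing with $\chi^2\phi_t$ gives
\[
\int\chi^2a^-v\,\phi_t^2\leq\int|\nabla\chi|^2\phi_t^2\leq C.
\]
Letting $t\to0$ and using Lemma~\ref{V}(a), we see that $\phi^2/a^2$ is integrable near $\Gamma$. The conclusion follows, because $|\nabla\eta_s|\leq C/|a|$ and the support of $\nabla\eta_s$ shrinks to $\Gamma$.
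\end{proof}

\subsection{A priori bounds}

We recall a Liouville theorem from \cite[Theorem~1.1]{LZ}; see also \cite{GS}. Let $N\geq3$, and let $F$ be locally bounded on $]0,+\infty[$, with $s^{-(N+2)/(N-2)}F(s)$ non-increasing. Then a positive superharmonic solution of $-\Delta W=F(W)$ in $\R^N$ is constant, unless $s^{-(N+2)/(N-2)}F(s)$ is a positive constant on $]0,\sup W[$.

We apply this to $F(s)=s^2(1-\gamma s)^+$. For $N\leq2$, positive superharmonic functions are constant anyway. We conclude that, for $N\leq5$ and $\gamma\in[0,1]$,
\begin{equation}\label{Li}
\Delta W+W^2(1-\gamma W)=0,\quad0<W\leq1\ \text{ in }\R^N\quad\Longrightarrow\quad W\equiv1\ \text{ and }\ \gamma=1.
\end{equation}
The next lemma allows $d_n=0$, and it contains a parameter $\kappa_n$ needed in Section~\ref{s5}.

\begin{lemma}\label{ap}
Let $N\leq5$, $\kappa_n\geq1$ and $0\leq d_n\to0$. Put $a_n=a^+-\kappa_na^-$. Let $v_n>0$ solve
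\[
\Delta v_n+a_nv_n^2(1-d_nv_n)=0\quad\text{in }O_i.
\]
Assume that $d_nv_n<1$, that $d_nv_n\to0$ in $L^1(\Omega_i^+)$, and that $\kappa_nv_n\leq C|a|^{-3}$ where $a<0$. Then $(v_n)$ is uniformly bounded in $O_i$.
\end{lemma}

\begin{proof}
\emph{Step 1. Interior bounds.} Let $E\subset\Omega_i^+$ be compact and connected, with non-empty interior. We claim that $d_nv_n<1/2$ on $E$ for large $n$. Otherwise, since $d_nv_n\to0$ in $L^1$, there are points $x_n\in E$ with $d_nv_n(x_n)=1/2$. Blowing up $d_nv_n$ with the scale \eqref{scale} contradicts \eqref{Li}.

Now fix $s>0$, and let $x_n$ maximize $(a-s)^2v_n$ on $\Omega_i^+\cap\{a\geq s\}$. Suppose that the maximum tends to infinity. The scale $\ell_n=(a(x_n)v_n(x_n))^{-1/2}$ is then $o(a(x_n)-s)$. So the blow-up of $v_n/v_n(x_n)$ converges to a solution of the equation in \eqref{Li}, with $W\leq W(0)=1$ and $\gamma=\lim d_nv_n(x_n)\leq1/2$. This is impossible.

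Let $\omega_n=1$ where $a>0$ and $\omega_n=\kappa_n$ where $a<0$, so that $a_n=\omega_na$. By what we have just proved and by the hypothesis,
\begin{equation}\label{int}
\omega_nv_n^3\leq C_s\quad\text{in }O_i\cap\{|a|\geq s\},\quad\text{for every }s>0.
\end{equation}

\smallskip
\noindent\emph{Step 2. Bounds across the zero set.} Let $\eta\geq0$ be smooth, compactly supported in $O_i\cap\{|a|<\delta\}$, and equal to $1$ near $\partial\Omega_i^+$. Put $Y=\eta X$ and $G_n=v_n^3/3-d_nv_n^4/4$. Note that $v_n^3/12\leq G_n\leq v_n^3/3$. Multiply the equation by $Y\cdot\nabla v_n$ and integrate. The boundary terms vanish, because $Y\cdot\nu=0$ and $\partial_\nu v_n=0$. We obtain
\[
\int(Y\cdot\nabla a_n)G_n=\int\Bigl(\tfrac12|\nabla v_n|^2\operatorname{div}Y-DY\nabla v_n\cdot\nabla v_n-a_nG_n\operatorname{div}Y\Bigr).
\]
By $(a_*)$, the left-hand side is at least $c\int\eta\,\omega_nv_n^3$.

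Take a second cut-off function, supported in $O_i$ and equal to $1$ on $\overline{\Omega_i^+}\cup\operatorname{supp}\eta$. The Caccioppoli inequality with this function, together with \eqref{int}, gives
\[
\int_{\operatorname{supp}\eta}|\nabla v_n|^2\leq C+C\int_{O_i}|a_n|v_n^3.
\]
Let $I_n=\int_{O_i}\omega_nv_n^3$, which is finite. Using \eqref{int} again, we find
\[
I_n\leq C+C\int_{O_i}\omega_n|a|v_n^3\leq CsI_n+C'_s,
\]
with $C$ independent of $s$. Choosing $s$ small, we see that $v_n$ is bounded in $L^3(O_i)$.

Finally, $-\Delta v_n\leq(\|a\|_\infty v_n)v_n$, and the potential is bounded in $L^3$ with $3>N/2$. The local maximum principle \cite[Theorem~4.1]{HL} bounds $v_n$ near $\overline{\Omega_i^+}$. The hypothesis bounds it in the rest of $O_i$.
\end{proof}

\subsection{Counting the clines}

\begin{proof}[Proof of Theorem~\ref{th2}]
\emph{Step 1. Proof of (i).} We may assume that all the $u_n$ have type $S$. By Lemma~\ref{dich}, they tend to $1$ locally uniformly in $\Omega_S$. By \eqref{KO} and Lemma~\ref{ap}, the functions $v_n=u_n/d_n$ are bounded in $O_i$ for $i\notin S$.

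If $S\neq\emptyset$, then $u_n$ solves \eqref{aux} with the bounded data $f_n=a\one_Kv_n^2$. Lemma~\ref{V}(c) shows that a subsequence of $v_n$ converges to a solution of $(\mathscr L_S)$.

If $S=\emptyset$, then $\int_\Omega a<0$ by the last part of Step~2 in Section~\ref{s3}. The sequence $v_n$ is bounded in $\Ob$, so a subsequence converges to a non-negative solution of $\Delta v+av^2=0$. Suppose that this limit is zero. Then $v_n/\|v_n\|_\infty\to1$ uniformly, and the identity $\int av_n^2(1-u_n)=0$ gives $\int a=0$, a contradiction. Hence the limit is positive.

\smallskip
\noindent\emph{Step 2. Existence in (ii).} For $S=M$ this follows from Section~\ref{s24} and Lemma~\ref{V}(c). For $S=\emptyset$, apply the implicit function theorem to $\Delta v+av^2(1-dv)=0$.

In the remaining cases, let $\mathcal U$ be a closed ball of $\mathcal C(K)$ centered at $v|_K$. We claim that, for small $d$ and every $\psi\in\mathcal U$, equation \eqref{aux} with $f=a\one_K\psi^2$ has exactly one solution with $z_d\leq u<1$. Existence was shown in Section~\ref{s24}. Suppose that there are two solutions $u_n\neq\tilde u_n$, for some $d_n\to0$ and $\psi_n\in\mathcal U$. By \eqref{bd}, Lemma~\ref{key} applies to $\phi_n=u_n-\tilde u_n$. So $|\phi_n|$ attains its maximum in $O_i$ for some $i\notin S$. In $O_i$ we have $\Delta\phi_n=p_n\phi_n$, with $p_n\geq0$ and with $p_n>0$ where $a<0$. This contradicts the strong maximum principle, and the claim follows.

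Define $T_d(\psi)=(u/d)|_K$. By \eqref{bd}, elliptic estimates and uniqueness, $T_d$ is continuous and compact on $\mathcal U$. By Lemma~\ref{V}(c), $T_d\to T$ uniformly on $\mathcal U$. At a fixed point of $T_d$, equation \eqref{aux} becomes $(\mathscr E_d)$, so $u$ is a cline of type $S$.

Since $v$ is non-degenerate, $v|_K$ is an isolated fixed point of $T$ with Leray--Schauder index $\pm1$. Hence $T_d$ has fixed points converging to $v|_K$. The corresponding clines satisfy $u_d/d\to v$ locally uniformly in $D$, by Lemma~\ref{V}(c).

\smallskip
\noindent\emph{Step 3. Uniqueness in (ii).} Let $u_n\neq\tilde u_n$ be clines of type $S$ such that $u_n/d_n$ and $\tilde u_n/d_n$ both tend to $v$. Put $\phi_n=(u_n-\tilde u_n)/\|u_n-\tilde u_n\|_\infty$. This function solves $\Delta\phi_n+a(q_n/d_n)\phi_n=0$, with $q_n$ as in Lemma~\ref{key}, and $q_n/d_n\to2v$ locally uniformly in $D$. The maximum of $|\phi_n|$ is attained in a fixed compact subset of $D$. This follows from Lemma~\ref{key} if $S\neq\emptyset$, and it is obvious if $S=\emptyset$. So a subsequence of $\phi_n$ converges to a non-zero bounded solution of $\Delta\phi+2av\phi=0$, contrary to non-degeneracy.

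\smallskip
\noindent\emph{Step 4. The Morse index.} The index $k$ of $v$ is finite, because $av$ is bounded above. Since $g'(u_d)/d\to2v$ locally uniformly in $D$, the operator $d\Delta+ag'(u_d)$ has at least $k$ positive eigenvalues for small $d$. It remains to show that it has at most $k$ non-negative eigenvalues.

Along a sequence $d_n\to0$, let $\phi_n^1,\dots,\phi_n^l$ be $L^2$-orthonormal eigenfunctions with eigenvalues $\sigma_n^j\geq0$. As in Step~3, each $|\phi_n^j|$ attains its maximum in a fixed compact subset of $D$. Evaluating the equation there gives $\sigma_n^j\leq Cd_n$. Local estimates then give $\|\phi_n^j\|_\infty\leq C$.

On compact subsets of $\Omega_S$ we have $ag'(u_{d_n})\leq-c$. The Caccioppoli inequality thus shows that $\phi_n^j\to0$ in $L^2_{\rm loc}(\Omega_S)$. Along a subsequence, we obtain bounded functions $\phi^1,\dots,\phi^l$, orthonormal in $L^2(D)$, such that
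\[
\Delta\phi^j+2av\phi^j=s_j\phi^j,\qquad s_j\geq0.
\]
By non-degeneracy, $s_j>0$. We now use the identity
\begin{equation}\label{Q}
Q_v(\eta_s\phi)=\int_D\phi^2|\nabla\eta_s|^2-\int_D\eta_s^2\,\phi\,(\Delta\phi+2av\phi),
\end{equation}
where $\eta_s\equiv1$ if $S=\emptyset$. Let $\phi=\sum c_j\phi^j$. Lemma~\ref{cut}, applied to each $|\phi^j|$, gives $Q_v(\eta_s\phi)\to-\sum s_jc_j^2$ as $s\to0$. So $Q_v$ is negative definite on a space of dimension $l$, and $l\leq k$.

\smallskip
\noindent\emph{Step 5. The count.} Let $a$ be non-degenerate and $S\neq M$. The fixed points of $T$ form a bounded set, by Lemma~\ref{ap} with $d_n=0$. This set is therefore compact, and its non-zero elements are isolated.

For $S=\emptyset$ they cannot accumulate at $0$. Indeed, the argument of Step~1 would then give $\int a=0$, whereas any positive solution gives $\int a=-2\int|\nabla v|^2/v^3<0$. Hence each $n_S$ is finite. By (i) and (ii), for small $d$ the clines are exactly the $u_d$ associated with the solutions of the limit problems. These clines are pairwise distinct.
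\end{proof}

\subsection{Generic weights and stable clines}

\begin{proof}[Proof of Theorem~\ref{th3}]
(i) The weight $ae^b$ satisfies $(a_*)$ with the same field $X$, in a possibly smaller neighborhood of the zero set. It has the same patches and the same negative part as $a$, so the operator $V$ does not depend on $b$. Fix $S\neq M$. For $\psi\in\mathcal C(K)$ with $\psi>0$, and for $b\in\mathcal B$, put
\[
F(\psi,b)=\psi-V[ae^b\one_K\psi^2]\big|_K.
\]
This map is of class $\mathcal C^1$, and $\partial_\psi F$ is a compact perturbation of the identity. Its full derivative is
\[
(\chi,\beta)\mapsto\chi-V'[ae^b\one_K\psi^2]\bigl(ae^b\one_K\psi(2\chi+\psi\beta)\bigr)\big|_K.
\]
Since $a=0$ on $\partial K$, for each $\chi$ we can choose $\beta\in\mathcal B$ so that $a(2\chi+\psi\beta)$ is uniformly as small as we wish on $K$. The range of the derivative is thus dense. It contains a closed subspace of finite codimension, so it is the whole space.

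The parametric Sard--Smale theorem \cite[Chapter~5]{He05} applies to $\mathcal C^1$ families of Fredholm maps of index zero between separable Banach spaces. It shows that $0$ is a regular value of $F(\cdot,b)$ for a residual set of $b$. We intersect these sets over all $S\neq M$.

(ii) By Theorem~\ref{th2}, linearly stable clines correspond to solutions of the limit problems with Morse index $0$. For $S=\emptyset$ there are none, because $Q_v(v)=-\int|\nabla v|^2<0$.

Let $S\neq\emptyset$. Let $v,\tilde v$ solve $(\mathscr L_S)$, and assume that $v$ has index $0$. Put $r=v/\tilde v$ and $\phi=v(r-1)=r(v-\tilde v)$. The function $\phi$ is bounded, by Lemma~\ref{V}(b) and \eqref{ratio}. From $\operatorname{div}(\tilde v^2\nabla r)=-a\tilde v^2v(r-1)$ we compute
\[
\Delta\phi+2av\phi=2\tilde v|\nabla r|^2.
\]
So Lemma~\ref{cut} applies to $\phi^+$. As in \eqref{Q},
\[
0\leq Q_v(\eta_s\phi^+)=o(1)-2\int_D\eta_s^2\,\phi^+\,\tilde v\,|\nabla r|^2\quad\text{as }s\to0.
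\]
Hence $(r-1)^+$ is constant on each component of $D$, and it is zero by \eqref{ratio}. Thus $v\leq\tilde v$. In particular, at most one solution has index $0$.

Conversely, let $(\mathscr L_S)$ be solvable. For small $d$ there is a cline $u$ of type $S$, and $u>z_d$ by \eqref{on}. Let $\underline u$ be the minimal solution of $(\mathscr E_d)$ between $z_d$ and $u$. It has type $S$ as well, so $\underline u>z_d$ in $\Ob$. Suppose that its principal eigenvalue is positive, with eigenfunction $\varphi>0$. Then $\underline u-t\varphi$ is an upper solution above $z_d$ for small $t>0$, which contradicts minimality. So $\underline u$ has Morse index $0$. Being hyperbolic, it is linearly stable.
\end{proof}

\section{The two-parameter problem}\label{s5}

For $\mu=\kappa\lambda$, problem \eqref{two} is $(\mathscr E_d)$ with $d=1/\lambda$ and with the weight $a_\kappa=a^+-\kappa a^-$. We denote by $V_\kappa$ and $T_\kappa$ the maps of Section~\ref{s41} for this weight.

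\begin{proof}[Proof of Theorem~\ref{th4}]
We show that, for large $\kappa$, the weight $a_\kappa$ is non-degenerate and
\begin{equation}\label{nS}
n_S=\prod_{i\notin S}(k_i+1)\quad\text{for }S\neq\emptyset,\qquad n_\emptyset=\prod_{i\in M}(k_i+1)-1.
\end{equation}
These numbers add up to $\prod(k_i+2)-1$, so Theorems~\ref{th2} and~\ref{th3} then give the result. Fix $S\neq M$.

\smallskip
\noindent\emph{Step 1. The limit map.} Let $\mathcal G$ be the Green operator of $-\Delta$ on $K$, with the boundary conditions of $(\mathscr D_i)$, and put $T_\infty(\psi)=\mathcal G(a\psi^2)$. We claim that $T_\kappa\to T_\infty$ uniformly on bounded sets.

Let $v=V_\kappa[f]$ and $i\notin S$. Estimate \eqref{KO} applies to $\kappa v$. By comparison,
\[
v\leq\|f\|_\infty\zeta_s+\frac C{\kappa s^3}\quad\text{in }O_i\cap\{a>-s\},
\]
where $\zeta_s$ solves $-\Delta\zeta_s=1$ in this set and vanishes on its boundary. These sets satisfy a uniform exterior cone condition. By boundary H\"older estimates, $\zeta_s\to0$ uniformly on $\partial\Omega_i^+$ as $s\to0$. So $v\to0$ on $\partial K$ as $\kappa\to\infty$, uniformly for bounded $f$. The claim follows, since $v-\mathcal Gf$ is harmonic in each patch of $K$.

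On each patch, a fixed point of $T_\infty$ is either zero or a solution of $(\mathscr D_i)$. There are thus $\prod_{i\notin S}(k_i+1)$ fixed points, each of index $\pm1$. For large $\kappa$, the map $T_\kappa$ has a fixed point near each of them. By Lemma~\ref{ap} and compactness, it has none elsewhere.

\smallskip
\noindent\emph{Step 2. For $S=\emptyset$ and large $\kappa$, no positive solution is near $0$.} Otherwise there are $\kappa_n\to\infty$ and solutions $v_n$ with $t_n=\max_{\Ob}v_n=\max_Kv_n\to0$. The function $y_n=v_n/t_n$ satisfies
\[
\int|\nabla y_n|^2+\kappa_nt_n\int a^-y_n^3=t_n\int a^+y_n^3.
\]
So a subsequence of $y_n$ tends to a constant in $L^2$. This constant is positive, because $\max y_n=1$ and $-\Delta y_n\leq Cy_n$. But the same identity gives $\kappa_n\int a^-y_n^3\leq\int a^+$, a contradiction.

\smallskip
\noindent\emph{Step 3. Local uniqueness and non-degeneracy.} Let $\psi$ be a fixed point of $T_\infty$, non-zero if $S=\emptyset$. Let $\kappa_n\to\infty$, and let $v_n,\tilde v_n$ be solutions of the corresponding limit problems that converge to $\psi$ on $K$. It suffices to exclude the existence of bounded functions $\phi_n\not\equiv0$ with
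\[
\Delta\phi_n+a_{\kappa_n}(v_n+\tilde v_n)\phi_n=0\quad\text{in }D.
\]
Indeed, the difference $v_n-\tilde v_n$ is bounded and solves this equation, and the choice $\tilde v_n=v_n$ gives the linearized equation.

Test with $\eta_s^2\phi_n$ and let $s\to0$, using Lemma~\ref{cut}. We find that $\phi_n$, extended by zero, belongs to $H^1(\Omega)$, and that
\begin{equation}\label{en}
\int|\nabla\phi_n|^2+\int\kappa_na^-(v_n+\tilde v_n)\phi_n^2\leq\int_Ka(v_n+\tilde v_n)\phi_n^2.
\end{equation}
In particular $\phi_n\not\equiv0$ on $K$, and we normalize $\int_K\phi_n^2=1$. Along a subsequence, $\phi_n\to\phi$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$.

Let $\Omega_i^+$ be a patch on which $\psi>0$. Lemma~\ref{low} applies to $\kappa_nv_n$. By \eqref{en} and Fatou's lemma, $\phi^2/a^2$ is integrable on the outer side of $\partial\Omega_i^+$, so $\phi$ has zero trace there. Thus $\phi$ solves the linearization of $(\mathscr D_i)$ at $\psi$, and it vanishes in $\Omega_i^+$.

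The right-hand side of \eqref{en} therefore tends to $2\int_Ka\psi\phi^2=0$, and $\phi$ is constant. It vanishes on $\Omega_S$ and wherever $\psi>0$, so $\phi\equiv0$. This contradicts the normalization, and \eqref{nS} follows.
\end{proof}

\begin{corollary}\label{cor}
Let $\Omega$ be a circle. Let $a$ be of class $\mathcal C^1$, with simple zeros and with $m\geq1$ intervals of positivity, and let $\log a$ be concave on each of these intervals. Then, for $\lambda$ and $\mu$ as in Theorem~\ref{th4}, problem \eqref{two} has exactly $3^m-1$ clines. Exactly $2^m-1$ of them are linearly stable.
\end{corollary}

\begin{proof}
We check that $k_i=1$, by the classical method of \cite{Co}. Let $]\alpha,\beta[$ be an interval of positivity. A solution $v$ of $(\mathscr D_i)$ exists by constrained minimization. The function $v'/v$ decreases strictly from $+\infty$ to $-\infty$, and $a'/a$ is non-increasing. So their sum vanishes at some point $x_*$.

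Let $\gamma=a'(x_*)/a(x_*)$ and $z=v'+\gamma v$. Then $z''+2avz=(\gamma a-a')v^2$. Hence $|z|$ is a supersolution of $\phi''+2av\phi=0$ on $[\alpha,x_*]$ and on $[x_*,\beta]$, and it vanishes only at $x_*$. By Sturm comparison, a non-trivial solution $\phi$ has at most one zero in each of these two intervals.

The solution with $\phi(\alpha)=0$ and $\phi'(\alpha)=1$ vanishes somewhere in $]\alpha,\beta[$, by comparison with $v$. Therefore $\phi(\beta)<0$, and $v$ is non-degenerate.

Now let $v(\cdot\,;s)$ solve $v''+a(v^+)^2=0$ with $v(\alpha)=0$ and $v'(\alpha)=s>0$. The solutions of $(\mathscr D_i)$ correspond to the zeros of $s\mapsto v(\beta;s)$. We have shown that this function has negative derivative at each zero. So it has only one zero.
\end{proof}

\section{Related results and remarks}\label{s6}

\subsection{High dimensions}\label{s61}

Theorem~\ref{th1} holds in every dimension, but Theorem~\ref{th2} does not.

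\begin{proposition}
Let $N\geq7$, let $a$ satisfy $(a_*)$ with $\int_\Omega a<0$, and let $g(u)=u^2(1-u)$. For small $d$ there are clines $u_d$ of empty type such that $\|u_d\|_\infty/d\to+\infty$ as $d\to0$.
\end{proposition}

\begin{proof}
Extend $g$ by zero, and let $G$ be its primitive vanishing at $0$. On $H^1(\Omega)$ consider
\[
E(u)=\int_\Omega\Bigl(\frac d2|\nabla u|^2+\frac12(u^-)^2-aG(u)\Bigr).
\]
We have $E(1)=-\frac1{12}\int a>0$. A Palais--Smale sequence can be unbounded only if its mean tends to $+\infty$, and its level is then $E(1)$. Critical points with level in $]0,E(1)[$ are clines.

Write $u=t+\phi$, with $t\in\R$ and $\int\phi=0$. Since $2^*=2N/(N-2)<3$ and $G$ is bounded,
\[
|G(t+\phi)-G(t)|\leq C\bigl(t^2|\phi|+|\phi|^{2^*}\bigr).
\]
Using $\int a<0$, we deduce that $E(u)\geq\frac d4\|\nabla\phi\|_2^2+c|t|^3$ in an $H^1$-neighborhood of $0$, which depends on $d$.

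Fix $x_0\in\Omega$ with $a(x_0)>0$. Choose $z\in\mathcal C_c^\infty(\R^N)$, with $0\leq z\leq1$ and $\int(\frac12|\nabla z|^2-a(x_0)G(z))<0$. Along the path $sz((x-x_0)/\sqrt d)$, $s\in[0,1]$, we have $E\leq Cd^{N/2}$. At its endpoint $E<0$, for small $d$. The mountain pass theorem gives a cline $u_d$ with $0<E(u_d)\leq Cd^{N/2}$.

For any cline, $E(u)=\int a\bigl(\frac12ug(u)-G(u)\bigr)$. Along clines of type $S$, this tends to $-\frac1{12}\int_{\Omega_S}a$. So $u_d$ has empty type for small $d$.

Suppose that $u_d/d$ is bounded along a sequence. As in Step~1 of the proof of Theorem~\ref{th2}, a subsequence converges to a solution $v$ of $(\mathscr L_\emptyset)$. Then $E(u_d)/d^3\to\frac16\int|\nabla v|^2>0$. This is impossible, since $N/2>3$.
\end{proof}

\subsection{The conjectures for complete dominance}

Let $N\leq5$. By Theorem~\ref{th2}, the cline is unique for small $d$ whenever no problem $(\mathscr L_S)$ with $S\neq M$ has a solution. For non-degenerate weights this condition is also necessary.

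Now let $m=1$ and $\int_\Omega a<0$, with $a$ non-degenerate. For small $d$ there are exactly $1+n_\emptyset$ clines, and exactly one of them is linearly stable. So the prediction of exactly two clines is correct precisely when the Neumann problem for $\Delta v+av^2=0$ has a unique positive solution. Theorem~\ref{th4} with $m=k_1=1$ gives a class of weights for which this happens.

\subsection{Open questions}

We have not decided whether Theorem~\ref{th2} holds for $N=6$. We have not treated migration operators with drift, nor weights that violate $(a_*)$, such as step functions or weights with degenerate zeros. In Theorem~\ref{th4} the ratio $\mu/\lambda$ is fixed before $\lambda$ is taken large. It would be interesting to know whether $\lambda^*$ can be chosen independently of $\kappa$, which would cover the regime of \cite{BFS}.

\end{document}
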